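# No exact shortcuts for a band of atoms in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical lattice that changes in time couples its Bloch bands through the motion of the Wannier functions. We prove that the net effect of this coupling on a band cannot be cancelled. In any dimension, a lattice-periodic protocol of finite duration, with finitely many spatial harmonics, maps a band of a separable lattice into finitely many bands only if the potential is static. No finite-band model is therefore exact, at any speed. For changes of depth in one dimension we obtain lower bounds on the excited fraction that hold for every pulse shape. They apply to band insulators and to Mott insulators of impenetrable bosons.

---

Tight-binding models are the usual language for cold atoms in optical lattices [1], and many experiments change the lattice while the atoms are in it. Łącki and Zakrzewski [2] showed that the multi-band Hubbard Hamiltonian then acquires a term generated by the time dependence of the Wannier functions (see also [3]). In simulations with a few bands they found it important for fast quenches and modulations, and negligible for slow ramps. The associated interband heating was later studied in detail for periodic driving [4].

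Much work has also gone into suppressing unwanted transitions. Fast-forward potentials [5] and optimized pulses [6] steer a condensate, which occupies a single quasimomentum, with high fidelity. A Fermi gas or a Mott insulator occupies the whole Brillouin zone. For transfer of a whole band, a recent numerical optimization reached about 95% [7]. Counterdiabatic driving [8] cancels all transitions, but the operator it adds is in general not an optical potential.

This letter asks whether a sufficiently clever optical potential can make the band leakage vanish. We show that it cannot, and we bound the leakage from below. The conclusion that Ref. [2] drew from examples thus becomes a theorem for all protocols, and it extends to every finite-band truncation of the corrected model.

We measure lengths in inverse laser wave numbers and energies in recoil units, with $\hbar=1$. A *protocol* in $d$ dimensions is a Hamiltonian $-\nabla^2+V(x,t)$ with real potential

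$$V(x,t)=\sum_{m\in F}V_m(t)\,e^{2im\cdot x},\qquad 0\le t\le\tau . \tag{1}$$

Here $F\subset\mathbb Z^d$ is finite and the $V_m$ are bounded measurable functions. This covers ramps, sudden jumps, pulse trains, shaking and non-separable beam patterns. Commensurate superlattices are included by enlarging the unit cell.

Before and after the protocol the atoms sit in static lattices $V_{\rm in}$ and $V_{\rm out}$. Each is a sum of one-dimensional real trigonometric polynomials, for example $\sum_i s_i\sin^2x_i$. Their bands carry labels $\alpha=(\alpha_1,\dots,\alpha_d)$, with Bloch states $u_\alpha(k)$ and $k\in[-1,1]^d$.

For a ramp of the depth, the term found in Ref. [2] reads

$$\mathcal W=-i\sum_{i,j,\alpha,\beta}\langle w_i^\alpha|\partial_t w_j^\beta\rangle\,(a_i^\alpha)^\dagger a_j^\beta , \tag{2}$$

where $w_i^\alpha$ are the instantaneous Wannier functions. It is the only one-body term that changes the band index. We measure its accumulated effect, to all orders, with the exact one-body propagator $U(k)$:

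$$P_{\beta\alpha}(k)=\big|\langle u^{\rm out}_\beta(k)|U(k)|u^{\rm in}_\alpha(k)\rangle\big|^2,\qquad \epsilon_B(k)=1-\sum_{\text{all }\beta_i\le B}P_{\beta0}(k). \tag{3}$$

The zone average $\bar\epsilon_B$ is the fraction of a filled lowest band that ends above band $B$. It is also that probability for a single Wannier state. For noninteracting atoms, dropping $\mathcal W$ predicts $\bar\epsilon_0=0$. Keeping $\mathcal W$ with the bands $0,\dots,B$ predicts $\bar\epsilon_B=0$.

**Theorem 1.** *Let $\alpha$ be a band and $\mathcal B$ a finite set of bands. Suppose that $\sum_{\beta\in\mathcal B}P_{\beta\alpha}(k)=1$ on a set of $k$ of positive measure; for $d=1$ an infinite set suffices. Then $V_{\rm out}-V_{\rm in}$ is constant, and $V(x,t)-V_{\rm in}(x)$ is independent of $x$ for almost every $t$.*

Both predictions therefore fail for every nontrivial protocol, including cyclic ones. In one dimension, $\epsilon_B(k)$ vanishes at no more than finitely many quasimomenta. If $V_{\rm out}-V_{\rm in}$ is not constant, $\bar\epsilon_B$ has a strictly positive minimum over all protocols with given $\tau$, $F$ and amplitude bound.

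The reason is analyticity. The bands of a one-dimensional lattice are branches of analytic functions of $k$ [9,10], and a protocol (1) has an analytic propagator. A condition imposed on one band is thereby passed on to all bands, and the resulting conditions force $V$ to be static. All proofs are in the supplementary material.

*A change of depth.* Now let $d=1$, $V_{\rm in}=s_0\sin^2x$ and $V_{\rm out}=s_1\sin^2x$, with $0\le s_0,s_1\le S$. We allow any protocol

$$V=s(t)\sin^2[x-\varphi(t)],\qquad |s(t)|\le S. \tag{4}$$

Let $h_r(s)$ be the distance from the real $k$ axis of the branch point that joins bands $r-1$ and $r$. In particular, $h_1$ is the decay rate of the lowest Wannier function [9].

**Theorem 2.** *Let $s_1>0$, $s_0\ne s_1$ and $B\ge0$. If $B\ge2$, assume also that $h_1(s_0)\ne h_r(s_1)$ for odd $r$ with $3\le r\le B+1$. Fix $\kappa>\max_{r\le B+1}h_r(s_1)$. There are constants $c,\gamma>0$, depending only on $s_0,s_1,B,\kappa$, such that every protocol (4) satisfies*

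$$\bar\epsilon_B\ \ge\ c\,\exp\!\Big[-\frac{\gamma S}{\kappa}\sinh^2(2\kappa\tau)\Big]. \tag{5}$$

For given $s_1$, the extra assumption excludes at most $\lfloor B/2\rfloor$ values of $s_0$.

For fast ramps, $\kappa\tau\ll1$, the exponent is approximately $-4\gamma\kappa S\tau^2$. The relevant resource is thus $S\tau^2$ rather than the pulse area $S\tau$. At fixed duration, reaching an error $\epsilon$ requires a peak depth that grows at least as $\ln(1/\epsilon)$.

*Loading and band mapping.* When one end of the ramp is free space, the lowest band there is the momentum interval $[-1,1]$. The bound then becomes a power law with an explicit constant.

**Theorem 3.** *Fix $S$, $s_0$ and $s_1$, with exactly one of $s_0,s_1$ equal to zero. As $\tau\to\infty$, uniformly over all protocols (4),*

$$\bar\epsilon_0\ \ge\ \frac{1-o(1)}{4S\tau^2}. \tag{6}$$

This limits both the loading of a Fermi sea into a band insulator and the accuracy of band mapping. For comparison, optimized power-law ramps through a critical point of this type leave a defect density of order $1/\tau$, up to logarithms [11]. We do not know whether the exponent 2 can be attained.

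*Interacting atoms.* Consider $L$ impenetrable bosons on a ring of $L$ sites, initially in their Mott ground state, with $s_0,s_1>0$. Let $\Delta E$ be the energy gain over the final ground state, the quantity computed for linear quenches in Ref. [2]. Let $\mathcal F$ be the fidelity with that ground state, and $E_{\rm gap}$ the first gap of the final lattice. For every protocol,

$$\liminf_{L\to\infty}\frac{\Delta E}{L}\ge E_{\rm gap}\,\bar\epsilon_0,\qquad \limsup_{L\to\infty}\frac{\ln\mathcal F}{L}\le-\bar\epsilon_0 . \tag{7}$$

Every nontrivial protocol therefore leaves an extensive excess energy. For a change of depth, Eq. (5) bounds it independently of the pulse shape. For bosons with finite contact repulsion, placed in distant Wannier states, the fraction above band $B$ tends to $\bar\epsilon_B$. We make no claim for finite repulsion at finite density.

The theorems allow very small errors, such as those of slow smooth ramps [12]. We have not evaluated $c$ and $\gamma$, and we do not claim that Eq. (5) is sharp. Non-separable initial or final lattices, infinitely many harmonics and infinitely long pulses are not covered. Periodicity matters too: a uniform compensating force permits exact rigid transport [13].

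In conclusion, the interband coupling produced by moving Wannier functions cannot be removed by pulse design, nor confined to finitely many bands. For a change of depth, the residual excitation has a floor set by the duration and the available laser power.

Several earlier results are close in spirit. Exact control of spin ensembles is known to be obstructed [14], and locality limits the preparation of correlated states of spin systems [15]. Those locality bounds do not apply directly here, since atoms in the continuum have no maximal velocity. Caro and Ruiz [16] showed that the full propagator determines a decaying time-dependent potential for $d\ge2$. Our argument concerns periodic potentials and uses one band, with unknown phases. It borrows large imaginary quasimomenta from Thomas [17], and the splitting into forward and backward integration from inverse scattering and unique continuation [18].

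---

# Supplementary material to: No exact shortcuts for a band of atoms in an optical lattice

**Abstract.** We continue the bands and the propagator to complex quasimomentum, prove Theorems 1–3, and derive the statements about interacting atoms.

## Bands and propagator at complex quasimomentum

Spatial averages of potentials only produce phases, so we subtract them throughout. In the basis $e^{i(k+2n)\cdot x}$, $n\in\mathbb Z^d$, the Hamiltonian is $H(k)=K+V$. Here $V_{n+m,n}=V_m$, and $K$ is diagonal with entries $e_n=(k+2n)\cdot(k+2n)$. For complex $k$,

$$e_{n+\ell}-e_n=4\,\ell\cdot(k+2n+\ell),\qquad {\rm Im}\,(e_{n+\ell}-e_n)=4\,\ell\cdot{\rm Im}\,k. \tag{S1}$$

We call the entries $X_{n+\ell,n}$ the *diagonal $\ell$* of a matrix $X$, and define

$$\|X\|_q=\sum_\ell e^{q|\ell|}\sup_n|X_{n+\ell,n}|,\qquad \|X\|=\|X\|_0 .$$

For $q\ge0$ these norms are submultiplicative and dominate the operator norm $\|X\|_{\rm op}$. A family $X(k)$ is *covariant* if $X_{n+p,n'+p}(k)=X_{nn'}(k+2p)$ for all $p\in\mathbb Z^d$.

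*The propagator.* Write $U(k,t)=e^{-itK}Y(k,t)$, where $i\dot Y=V_IY$, $Y(k,0)=1$ and $V_I=e^{itK}Ve^{-itK}$. By (S1),

$$\|V_I\|_q\le\sum_{m\in F}|V_m|\,e^{q|m|+4\tau|m\cdot{\rm Im}\,k|}.$$

The Dyson series of $Y$ and $Y^{-1}$, with time integrals taken entrywise, therefore converge in every norm $\|\cdot\|_q$. Both are covariant and entire in $k$. For bounded ${\rm Im}\,k$, their norms are bounded uniformly in ${\rm Re}\,k$ and $t$. Conjugation by $e^{-itK}$ preserves these properties, because its cost can be absorbed by increasing $q$.

*Known facts in one dimension.* Let $\Pi_\alpha(k)$ be the rank-one projector on band $\alpha$. The energies solve $\mathcal D(E)=2\cos\pi k$, where $\mathcal D$ is Hill's discriminant. We use the following results [9,10,19].

- **(F1)** The zeros of $\mathcal D'$ are real and simple, with one zero $E_r^*$ in the closure of each gap $r\ge1$. The numbers $h_r$ satisfy $|\mathcal D(E_r^*)|=2\cosh\pi h_r$.
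- **(F2)** Each band and its projector continue analytically, as a simple eigenvalue and its projector, from $(0,1)$ to the strip $0<{\rm Re}\,k<1$. They also extend real-analytically across the ends of this interval. The same holds for $(-1,0)$.
- **(F3)** For $s\sin^2x$ with $s>0$, all gaps are open, so $h_r>0$. Put $z_r=ih_r$ for even $r$ and $z_r=1+ih_r$ for odd $r$. In the half-strip $0\le{\rm Re}\,k\le1$, ${\rm Im}\,k\ge0$, band $\beta$ is singular only at $z_{\beta+1}$ and, if $\beta\ge1$, at $z_\beta$. A small loop around $z_r$ exchanges bands $r-1$ and $r$. The projector $\Pi_0$ is analytic and covariant for $|{\rm Im}\,k|<h_1$.

In $d$ dimensions, the projectors of a separable lattice are tensor products of these.

*Far from the real axis.* Take a static one-dimensional lattice and $|{\rm Im}\,k|>2\|V\|$. We seek $\Phi=1+X$, with $X$ off-diagonal, such that $H\Phi=\Phi(K+\Gamma)$ with $\Gamma$ diagonal. This is equivalent to

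$$\Gamma={\rm diag}(VX),\qquad X_{n+\ell,n}=\frac{(X\Gamma-V-VX)_{n+\ell,n}}{e_{n+\ell}-e_n}\quad(\ell\ne0).$$

The denominators have modulus at least $4|{\rm Im}\,k|$. Hence the map defining $X$ is a contraction on the ball $\|X\|\le1$, and its fixed point obeys $\|X\|\le\|V\|/|{\rm Im}\,k|$. The fixed point is analytic and covariant. The eigenvalues $e_n+\Gamma_n$ are distinct, and the $n$-th lies closer to $e_n$ than to any other $e_{n'}$.

For a separable lattice we take tensor products. On the two connected sets

$$T_\pm=\{k:\ \pm{\rm Im}\,k_i>K_0\ \text{for all }i\},$$

with $K_0$ large, we obtain an analytic covariant diagonalizing matrix with

$$\|\Phi^{\pm1}-1\|\le C/\min_i|{\rm Im}\,k_i|. \tag{S2}$$

Write $Q_n(k)=\Phi|n\rangle\langle n|\Phi^{-1}$. Since $H(k)^\dagger=H(\bar k)$, we have $Q_n(k)^\dagger=Q_n(\bar k)$. A band projector continued into $T_\pm$ through the strips of (F2) equals one of the $Q_n$.

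## Absence of exact shortcuts

We prove a slightly stronger statement. Let $V,V'$ be two protocols of duration $\tau$, with propagators $U,U'$. Put

$$G(k)=U'(k,\tau)^{-1}U(k,\tau)=Y'(k,\tau)^{-1}Y(k,\tau).$$

This matrix is entire and covariant, and $G(k)^{-1}=G(\bar k)^\dagger$.

**Proposition.** *Suppose that $G(k)u_\alpha^{\rm in}(k)$ lies in the span of the $u_\beta^{\rm out}(k)$, $\beta\in\mathcal B$, on a set of $k$ as in Theorem 1. Then, with spatial averages removed, $V=V'$ for almost every $t$, and $V_{\rm in}=V_{\rm out}$.*

Theorem 1 is the case $V'=V_{\rm out}$. The case $V_{\rm out}=V_{\rm in}$, $\mathcal B=\{\alpha\}$ shows in addition that the final states of one band, known up to phases, determine the protocol up to a function of time.

**Step 1: finitely many diagonals.** Consider

$$\mathcal R(k)=\Big(1-\sum_{\beta\in\mathcal B}\Pi^{\rm out}_\beta\Big)\,G\,\Pi_\alpha^{\rm in}.$$

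By (F2), it is real-analytic on each of the $2^d$ open unit cubes that make up the zone. For $d=1$ it is also analytic across their endpoints. The hypothesis therefore forces $\mathcal R\equiv0$ on one cube. This identity continues through the strips into both $T_+$ and $T_-$.

On these sets define $A=\Phi_{\rm out}^{-1}G\,\Phi_{\rm in}$. By covariance, $A_{n+\ell,n}(k)=a_\ell(k+2n)$ with analytic functions $a_\ell$. The identity $\mathcal R=0$ says that, on an open subset of each $T_\pm$, one column of $A$ is supported in a fixed finite set. Hence only finitely many $a_\ell$ are not identically zero.

The same is true of the diagonals $c_\ell$ of $A^{-1}$, because

$$Q^{\rm in}_n(k)\,G(k)^{-1}Q^{\rm out}_{n'}(k)=\big[Q^{\rm out}_{n'}(\bar k)\,G(\bar k)\,Q^{\rm in}_n(\bar k)\big]^\dagger .$$

**Step 2: a single diagonal.** Fix $T_+$ or $T_-$, and order $\mathbb Z^d$ lexicographically. Let $\ell_+$ and $\ell_-$ be the largest and smallest indices with $a_\ell\not\equiv0$. Define $\ell'_\pm$ in the same way for $c_\ell$.

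The diagonal $\ell_++\ell'_+$ of $AA^{-1}=1$ is the single product $a_{\ell_+}(k+2n+2\ell'_+)\,c_{\ell'_+}(k+2n)$. A product of nonzero analytic functions is nonzero, so $\ell_++\ell'_+=0$. Likewise $\ell_-+\ell'_-=0$. Thus $\ell_+-\ell_-=-(\ell'_+-\ell'_-)$. Both differences are nonnegative, so both vanish.

Consequently $A^{-1}$ occupies a single diagonal $j$, and $A$ occupies the diagonal $-j$. Since $G^{-1}=\Phi_{\rm in}A^{-1}\Phi_{\rm out}^{-1}$, Eq. (S2) gives

$$\sum_{\ell\ne j}\sup_n|(G^{-1})_{n+\ell,n}|\le\frac{C\,\|G^{-1}\|}{\min_i|{\rm Im}\,k_i|}. \tag{S3}$$

**Step 3: a uniform bound.** Define

$$Z(t)=e^{-itK}\,Y(t)\,G^{-1}\,Y'(t)^{-1}e^{itK},\qquad Z(0)=G^{-1},\quad Z(\tau)=1 .$$

Its entries are entire in $k$ and satisfy

$$i\dot Z_{n+\ell,n}=(e_{n+\ell}-e_n)Z_{n+\ell,n}+(VZ-ZV')_{n+\ell,n}. \tag{S4}$$

Choose $\theta\in\mathbb R^d$ with positive, rationally independent components. Set $k=k_0+z\theta$, with $k_0$ real and ${\rm Im}\,z=\lambda$, and let $|\lambda|$ be large. Introduce

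$$\zeta_\ell=\sup_{t,n}|Z_{n+\ell,n}|,\qquad \mathcal N=\sum_\ell\zeta_\ell,\qquad v_m=\sup_t(|V_m|+|V'_m|),\qquad \bar v=\sum_m v_m .$$

The sum $\mathcal N$ is finite because each $\|Z(t)\|_q$ is bounded in $t$. Also $v_0=0$, and only finitely many $v_m$ are nonzero. Hence there is $\mu>0$ with $|m\cdot\theta|\ge\mu$ whenever $v_m\neq0$.

We integrate each diagonal of (S4) in its stable direction. If $\lambda\,\ell\cdot\theta<0$, we go forward from $t=0$ and put $b_\ell=\sup_n|Z_{n+\ell,n}(0)|$. Otherwise we go backward from $t=\tau$ and put $b_\ell=\delta_{\ell0}$. By (S1),

$$\zeta_\ell\le b_\ell+r_\ell\sum_m v_m\,\zeta_{\ell-m},\qquad r_\ell=\min\Big\{\tau,\ \frac1{4|\lambda\,\ell\cdot\theta|}\Big\}. \tag{S5}$$

If $v_m\ne0$, at least one of $|\ell\cdot\theta|$ and $|(\ell-m)\cdot\theta|$ is at least $\mu/2$. Thus $r_\ell\, r_{\ell-m}\le\tau/(2\mu|\lambda|)$. Inserting (S5) into itself once and summing over $\ell$ gives

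$$\mathcal N\le(1+\tau\bar v)\sum_\ell b_\ell+\frac{\tau\bar v^2}{2\mu|\lambda|}\,\mathcal N . \tag{S6}$$

Suppose first that $\lambda\,j\cdot\theta\ge0$, so that diagonal $j$ is integrated backward. Then (S3) bounds the sum of all forward data by $C\mathcal N/|\lambda|$, and $\sum_\ell b_\ell\le1+C\mathcal N/|\lambda|$. Equation (S6) now shows that $\mathcal N$ stays bounded as $|\lambda|\to\infty$, uniformly in ${\rm Re}\,z$. Returning to (S5), we obtain

$$\zeta_\ell=O(1/|\lambda|)\qquad\text{for each fixed }\ell\ne0. \tag{S7}$$

The diagonal $\ell=0$ of (S4) then gives $Z_{nn}(0)=1+O(1/|\lambda|)$. If $j\neq0$, however, (S3) gives $Z_{nn}(0)=O(1/|\lambda|)$. Hence $j=0$.

If instead $\lambda\,j\cdot\theta<0$, we exchange $V$ with $V'$ and "in" with "out". This replaces $G$ by $G^{-1}$ and $j$ by $-j$. The preceding argument used only the single-diagonal form of $A$, so it gives $j=0$, a contradiction. Therefore $j=0$ in both $T_+$ and $T_-$. The bound on $\mathcal N$ and Eq. (S7) hold for both signs of $\lambda$.

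**Step 4: Liouville's theorem.** For bounded $\lambda$, the Dyson series bounds $Z$ uniformly in ${\rm Re}\,z$. Together with Step 3, this shows that every entry of $Z(t)$ is a bounded entire function of $z$, and so is constant. By (S7), the off-diagonal entries vanish.

Since $V$ and $V'$ have zero mean, (S4) then gives $\dot Z_{nn}=0$. Thus $Z(t)=Z(\tau)=1$, and (S4) reduces to $V=V'$ for almost every $t$.

Finally, $G=1$, so $\Phi_{\rm out}^{-1}\Phi_{\rm in}$ is diagonal. The two static lattices thus share a nonzero continuous eigenfunction $u$. Subtracting the two eigenvalue equations gives $(V_{\rm in}-V_{\rm out}-{\rm const})\,u=0$. A trigonometric polynomial that vanishes on an open set is zero, which completes the proof. ∎

*Positivity of the minimum.* Protocols with fixed $\tau$, $F$ and amplitude bound form a weak-$*$ compact, metrizable subset of $L^\infty$. Each Dyson term of a matrix element of $U(k)$ is continuous on this set, and the series converges uniformly. By dominated convergence in $k$, $\bar\epsilon_B$ is continuous and attains its minimum. By Theorem 1, this minimum is positive unless $V_{\rm out}-V_{\rm in}$ is constant.

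## Lower bounds on the excited fraction

*Growth of the propagator.* For a protocol (4) and ${\rm Im}\,k=y$, Eq. (S1) gives $V_I=e^{-4ty}J+e^{4ty}J^\dagger$. Here $J$ is a weighted shift of operator norm $|s(t)|/4$. The anti-Hermitian part of $V_I$ therefore has norm at most $(S/2)\sinh(4t|y|)$. Only this part changes the length of a vector. Hence, for $|y|\le\kappa$,

$$\|Y\|_{\rm op}\|Y^{-1}\|_{\rm op}\le e^{\Lambda},\qquad \Lambda=S\int_0^\tau\sinh(4\kappa t)\,dt=\frac{S}{2\kappa}\sinh^2(2\kappa\tau). \tag{S8}$$

*The rate $h_1(s)$ is strictly increasing.* Let $s>0$ and $E=E_1^*$. Let $\chi(x)$ be the value at $x+\pi$ of the solution of the stationary equation that has value 0 and slope 1 at $x$. Variation of constants gives

$$\delta\mathcal D=\int_0^\pi\chi(x)\,[\delta V(x)-\delta E]\,dx .$$

In particular $\int_0^\pi\chi\,dx=0$, because $\mathcal D'(E_1^*)=0$.

Inside an open gap, $\chi$ is a nonzero multiple of the product of the two real Floquet solutions. For an even potential these are $\psi(x)$ and $\psi(-x)$. In the first gap each has exactly one zero per period, and this zero is simple. The zeros $x_0$ and $-x_0$ differ modulo $\pi$, since the solutions are independent.

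Thus $\chi$ changes sign exactly where $\sin^2x-\sin^2x_0=\sin(x-x_0)\sin(x+x_0)$ does. It follows that

$$\frac{d}{ds}\mathcal D(E_1^*)=\int_0^\pi\chi(x)\,(\sin^2x-\sin^2x_0)\,dx\ne0 .$$

Since $h_1$ is continuous, vanishes at $s=0$ and is positive for $s>0$, it is strictly increasing. This also gives the count of excluded values stated after Theorem 2.

**Proof of Theorem 2.** Take $G$ as above, with $V'=V_{\rm out}$. For real $k$,

$$P_{\beta0}(k)={\rm Tr}\big[\Pi_\beta^{\rm out}\,G\,\Pi_0^{\rm in}\,G^{-1}\big],$$

and the right side continues analytically.

For each $r=1,\dots,B+1$, choose a path that starts at $k=1/2$ and runs inside the strip $0<{\rm Re}\,k<1$ to a point near $z_r(s_1)$. It then circles $z_r(s_1)$ once and returns the same way. We keep it within $|{\rm Im}\,k|<\kappa$.

By the hypothesis and the monotonicity of $h_1$, we have $z_r(s_1)\ne z_1(s_0)$. Hence $\Pi_0^{\rm in}$ returns to itself along the path. For $s_0=0$ this is immediate, since $\Pi_0^{\rm in}=|0\rangle\langle0|$ is constant. By (F3), the path therefore continues $P_{r0}$ into $P_{r-1,0}$.

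Cover each path by a fixed finite chain of small discs on which the projectors are analytic and bounded. The projectors have rank one, and (S8) applies to both $V$ and $V_{\rm out}$. All the continued functions are therefore bounded by

$$M=C_0\,e^{2\Lambda},$$

where $C_0\ge1$ does not depend on the protocol.

Let $I$ be a short real interval around $1/2$, contained in the first and last disc of every chain. The two-constants theorem [20], applied disc by disc, gives $\omega\in(0,1)$, depending only on the chains, such that

$$\sup_I P_{r-1,0}\le C\,M^{1-\omega}\big(\sup_I P_{r0}\big)^{\omega},\qquad r=1,\dots,B+1. \tag{S9}$$

Cauchy's estimate gives $|P'_{B+1,0}|\le CM$ on $I$. Since $0\le P_{B+1,0}\le\epsilon_B$, it follows that

$$\sup_I P_{B+1,0}\le C\Big(M\int_I P_{B+1,0}\,dk\Big)^{1/2}\le C'(M\bar\epsilon_B)^{1/2}.$$

Put $\eta=\bar\epsilon_B/M\le1$ and $\omega'=\omega^{B+1}/2$. Iterating (S9) gives $\sup_IP_{\beta0}\le CM\eta^{\omega'}$ for all $\beta\le B$. We now average the identity $\sum_{\beta\le B}P_{\beta0}+\epsilon_B=1$ over $I$:

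$$1\le CM\eta^{\omega'}+\frac{2M\eta}{|I|}\le C'M\eta^{\omega'} .$$

Thus $\bar\epsilon_B\ge c'M^{-\gamma}$ with $\gamma=1/\omega'-1$. This is Eq. (5). ∎

**Proof of Theorem 3.** Time reversal exchanges loading and release, and it preserves $\bar\epsilon_0$ and $S$. We may therefore take $s_0>0$ and $s_1=0$.

The final momentum distribution is $f(k+2n)=(Y\Pi_0^{\rm in}Y^{-1})_{nn}$, because the factor $e^{-i\tau K}$ does not affect diagonal entries. Inside $[-1,1]$ it lacks weight $2\bar\epsilon_0$, and the same weight lies outside. Its Fourier transform $\hat f(R)=\int f(p)\,e^{ipR}dp$ therefore satisfies

$$\Big|\hat f(R)-\frac{2\sin R}{R}\Big|\le4\bar\epsilon_0 . \tag{S10}$$

On the other hand,

$$\hat f(R)=\int_{-1}^1\sum_n(Y\Pi_0^{\rm in}Y^{-1})_{nn}\,e^{i(k+2n)R}\,dk .$$

By (F3) and covariance, the integrand is 2-periodic and analytic for $|{\rm Im}\,k|<h_1(s_0)$. Shift the contour to ${\rm Im}\,k=\kappa\le h_1(s_0)/2$. The sum of the moduli of the diagonal entries is at most the trace norm. Hence (S8) gives $|\hat f(R)|\le Ce^{\Lambda-\kappa R}$ for $R>0$, with $C$ depending only on $s_0$. For $R\in\pi/2+\pi\mathbb N$, Eq. (S10) becomes

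$$\bar\epsilon_0\ge\frac1{2R}-Ce^{\Lambda-\kappa R}.$$

For large $\tau$, choose $\kappa=\tau^{-3/2}$ and $R=2S\tau^2+\tau^{7/4}+O(1)$. Then $\Lambda=2S\tau^{1/2}+O(\tau^{-1/2})$, so $\Lambda-\kappa R=-\tau^{1/4}+o(1)$. This proves Eq. (6). ∎

## Analysis of interacting atoms

The Bose–Fermi mapping [21] takes impenetrable bosons on a ring to free fermions, with periodic or antiperiodic boundary conditions. It preserves energies and overlaps, and it holds for time-dependent potentials. At unit filling, the initial and final ground states correspond to filled lowest bands. Each of the $L$ allowed quasimomenta evolves independently, so

$$\Delta E=\sum_k\sum_{\beta\ge1}P_{\beta0}(k)\,\big[E^{\rm out}_\beta(k)-E^{\rm out}_0(k)\big]\ge E_{\rm gap}\sum_k\epsilon_0(k),$$

$$\mathcal F=\prod_k[1-\epsilon_0(k)]\le\exp\Big[-\sum_k\epsilon_0(k)\Big].$$

The function $\epsilon_0$ is continuous, so $L^{-1}\sum_k\epsilon_0(k)\to\bar\epsilon_0$. This proves Eq. (7).

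Finally, consider a fixed number of bosons on the line, with interaction $g\sum_{i<j}\delta(x_i-x_j)$ and $0\le g<\infty$. Place them in lowest-band Wannier states whose mutual distances tend to infinity.

In each term of the symmetrized wave function, translate every particle back to the origin by a lattice vector. This leaves $V$ unchanged and moves the contact planes to infinity. On any smooth compactly supported function, the translated kinetic and interaction operator then eventually coincides with $-\nabla^2$. Such functions form a core for $-\nabla^2$, so the operators converge in the strong resolvent sense [19]. The Dyson series in the bounded potential $V(t)$ extends this to strong convergence of the propagators.

The final state therefore approaches, in norm, the symmetrized product of independently evolved orthonormal orbitals. In that state the mean fraction of atoms above band $B$ is exactly $\bar\epsilon_B$.
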